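\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{opquest}{Question}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CK}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\pow}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\ess}[1]{\|#1\|_{\mathrm e}}
\newcommand{\eref}[1]{${}^{(\mathit{#1})}$}
\newcommand{\enote}[1]{\smallskip\noindent(\textit{#1})}

\title{On the exact threshold for the existence\\
of convolution maximizers in $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

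\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a convolution operator from $L_p$ to $L_s$, $1<p<s<\infty$, on
an arbitrary locally compact group. We prove that $K$ attains its norm
whenever the norm exceeds the distance from $K$ to the convolutions with
continuous compactly supported kernels. The proof uses a local condition
on $K$, which in $\RR^d$ holds for all kernels from weak $L_q$ and for all
nonnegative function kernels. In $\RR^d$ the threshold is exact. We also
give criteria, valid for all translation-invariant operators in $\RR^d$,
for the existence of a maximizer and for compactness of maximizing
sequences. A generic operator has a maximizer if $p<s$. If $p=s$, a generic
integrable kernel has none, although some nonzero kernels do.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a locally compact group with a left Haar measure. Except in
Subsection~\ref{ssec:limit}, the exponents satisfy
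\[
 1<p<s<\infty,\qquad \frac1p+\frac1q=1+\frac1s .
\]
Functions are complex-valued, and a prime marks the conjugate exponent.
Denote by $\MM$ the Banach space of bounded linear operators
$K:L_p(G)\to L_s(G)$ that commute with the shifts $T_af(x)=f(a^{-1}x)$. Its
typical members are the convolutions
\[
 K_kf(x)=\int f(y)\,k(y^{-1}x)\,dy .
\]
A \emph{maximizer} of $K$ is a function $f$ with $\|f\|_p=1$ and
$\|Kf\|_s=\|K\|$. A sequence $(f_n)$ is \emph{maximizing} if $\|f_n\|_p=1$
and $\|Kf_n\|_s\to\|K\|$. We call $K$ \emph{shift-compact} if every
maximizing sequence has a subsequence that converges in $L_p$ after suitable
shifts. The limit is then a maximizer.

Let $\CK$ be the closure in $\MM$ of the set $\{K_h: h\in C_c(G)\}$, and put
\[
 \ess{K}=\inf_{H\in\CK}\|K-H\| .
\]
We call $K$ \emph{tame} if $K$ and its transpose $K':L_{s'}\to L_{p'}$ send
weakly null sequences to sequences that tend to zero in measure on every
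compact set. All members of $\CK$ are tame. In $\RR^d$, the operator $K_k$ is
tame as soon as $K_{|k|}$ is bounded, in particular for every $k$ in the weak
space $L_{q,\infty}$ (Lemma~\ref{lem:tame}).

Our main result is the following existence theorem.

\begin{theorem}
\label{thm:main}
Let $G$ be any locally compact group. If $K\in\MM$ is tame and
$\|K\|>\ess{K}$, then $K$ is shift-compact. In particular, $K$ has a
maximizer.
\end{theorem}

Kalachev and Sadov \cite{KS} proved that a maximizer exists for every
$k\in L_q(\RR^d)$, removing the extra assumptions of Pearson \cite{Pearson}.
The strongest extension known to us is due to Sadov
\cite[Theorem~1]{Sadov}. In our notation it gives a maximizer for every
$K\in\CK$ on $\RR^d$, and it covers the Lorentz spaces $L_{q,t}$, $t<\infty$.
Thus these results treat the case $G=\RR^d$, $\ess{K}=0$.
Theorem~\ref{thm:main} requires only one element of $\CK$ that is closer to
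$K$ than zero is. This condition holds on an open dense subset of
$L_{q,\infty}$ (Proposition~\ref{prop:weak}). The theorem also answers
Question~4 of \cite{KS}, on locally compact groups, with no restriction on
the group (Corollary~\ref{cor:groups}).

Conditions in the form of a strict inequality are familiar from the
concentration compactness method of Lions \cite{Lions84,Lions85}.\eref{a}
The next theorem shows that ours cannot be weakened, and it also decides the
borderline case $\|K\|=\ess{K}$.

\begin{theorem}
\label{thm:sharp}
Let $G=\RR^d$ and $0\ne K\in\MM$.

{\rm(a)} If $K\notin\CK$ and $\rho>\|K\|-\ess{K}$, then there is $H\in\CK$
with $\|H\|<\rho$ such that $K-H$ has no maximizer.

{\rm(b)} For tame $K$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\|K\|>\ess{K}$;
\item[\rm(ii)] $K$ is shift-compact;
\item[\rm(iii)] $K+H$ has a maximizer for all $H\in\CK$ of sufficiently small
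norm.
\end{itemize}

{\rm(c)} A tame $K$ has no maximizer if and only if, for every $H\in\CK$,
\[
 \|K+tH\|=\|K\|+o(t)\qquad(t\to0,\ t\in\RR).
\]
\end{theorem}

So, for a tame $K\notin\CK$, the least size of a perturbation from $\CK$ that
destroys all maximizers is, as an infimum, exactly $\|K\|-\ess{K}$. Part (a)
also shows that every linear subspace of $\MM$ properly containing $\CK$ has
a member without a maximizer.

One would like to drop tameness from Theorem~\ref{thm:main}. This is
impossible, even for bounded continuous kernels on $\RR$
(Proposition~\ref{prop:counter}). There are, however, criteria that need no
assumption on the operator.

\begin{theorem}
\label{thm:general}
Let $G=\RR^d$ and $0\ne K\in\MM$.

{\rm(a)} $K$ has a maximizer if and only if there is a linear functional $u$
of norm $1$ on $\CK$ such that $\|K+H\|\ge\|K\|+\Re u(H)$ for all $H\in\CK$.

{\rm(b)} $K$ is shift-compact if and only if
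\[
 \sigma(K):=\sup_{0\ne H\in\CK}\frac{\|K\|-\|K-H\|}{\|H\|}=1 .
\]

{\rm(c)} The shift-compact operators form a dense $G_\delta$ subset of $\MM$,
and also of each coset of $\CK$ in $\MM$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:large} reduces
Theorem~\ref{thm:main} to two lemmas, which are proved with the other tools in
Section~\ref{sec:lemmas}. Theorems~\ref{thm:sharp} and~\ref{thm:general} are
proved in Section~\ref{sec:converse}. Section~\ref{sec:suppl} treats weak
$L_q$ kernels, the counterexample and the limit case $p=s$.
Section~\ref{sec:open} lists what we leave open. Labels such as \eref{a} point
to Section~\ref{sec:comments}, where borrowed ideas are credited.

\section{Preliminaries and the proof in the large}
\label{sec:large}

We use the bilinear pairing $(f,g)=\int fg$, so that $(Kf,g)=(f,K'g)$. The
indicator of a set $E$ is $I_E$, and $\check h(x)=h(x^{-1})$. As in \cite{KS},
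we write $\pow{z}{\gamma}=\bar z|z|^{\gamma-1}$ for $\gamma>0$, with
$\pow{0}{\gamma}=0$. The maps $z\mapsto\pow{z}{p-1}$ and
$z\mapsto\pow{z}{p'-1}$ are mutually inverse.

The following standard facts about $L_t(G)$, $1<t<\infty$, will be used.

(1) The space is uniformly convex. Bounded sequences have weakly convergent
subsequences, and $f_n\weakto f$, $\|f_n\|_t\to\|f\|_t$ imply $f_n\to f$.

(2) A bounded sequence that converges a.e.\ converges weakly to the same
limit.

(3) A sequence that converges in measure on every compact set has an a.e.\
convergent subsequence. (Countably many $L_t$ functions vanish a.e.\ outside
one $\sigma$-compact set, so no countability assumption on $G$ is needed.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(f_n)$ be a maximizing sequence.

1. Choose $H\in\CK$ with $\|K-H\|<\|K\|$. Then
\[
 \liminf\|Hf_n\|_s\ge\|K\|-\|K-H\|>0 .
\]

2. By Lemma~\ref{lem:nonvanish}, a shifted subsequence converges weakly to
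some $f\ne0$. It is still a maximizing sequence for $K$.

3. By Lemma~\ref{lem:dichotomy}, this subsequence converges in norm.
\end{proof}

Let $\Delta$ be the modular function, so that
$\int f(xy)\,dx=\Delta(y)^{-1}\int f$. Young's inequality on $G$ reads
$\|K_k\|\le\|\Delta^{-1/p'}k\|_q$; see \cite{KR}. If the right-hand side is
finite, then $K_k\in\CK$ by the density of $C_c(G)$. This gives the following.

\begin{corollary}
\label{cor:groups}
On any locally compact group, $K_k$ has a maximizer whenever
$\Delta^{-1/p'}k\in L_q(G)$. For unimodular $G$ this covers all $k\in L_q(G)$.
\end{corollary}

\section{Lemmas for construction of a convergent sequence}
\label{sec:lemmas}

\subsection{Tame operators}

\begin{lemma}
\label{lem:tame}
{\rm(a)} The tame operators form a closed subspace of $\MM$ containing $\CK$.

{\rm(b)} If $G=\RR^d$ and $k$ is a measurable function with $K_{|k|}\in\MM$,
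then $K_k$ is tame.

{\rm(c)} If $G=\RR^d$, $\mu$ is a finite measure with $\hat\mu(\xi)\to0$ as
$|\xi|\to\infty$, and the convolution with $\mu$ belongs to $\MM$, then it is
tame.
\end{lemma}

\begin{proof}
(a) Linearity is clear, and closedness follows from Chebyshev's inequality.
For $h\in C_c(G)$ we have $K_hf(x)=(f,T_x\check h)$ and $K_h'g(y)=(g,T_yh)$.
So both operators turn weak convergence into pointwise convergence.

In (b) and (c) the transpose is an operator of the same kind, so we consider
$K$ only. A convolution with an $L_{p'}$ kernel turns weak convergence into
pointwise convergence. Hence it suffices, for each compact $E$, to approximate
$K$ by such convolutions in the operator norm from $L_p(\RR^d)$ to $L_1(E)$.

(b) Let $k^{[m]}=kI_{\{|k|\le m,\ |x|\le m\}}$, and put
\[
 w(y)=\int_E|k(x-y)|\,dx,\qquad w_m(y)=\int_E|(k-k^{[m]})(x-y)|\,dx .
\]
We have $w\in L_{p'}$, because $\int|f|w=\int_EK_{|k|}|f|\le C\|f\|_p$.
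Dominated convergence gives $w_m\to0$ a.e., and then $\|w_m\|_{p'}\to0$.
Finally, $\|(k-k^{[m]})*f\|_{L_1(E)}\le\|w_m\|_{p'}\|f\|_p$.

(c) Let $\phi_n\in C_c$ be an approximate identity, so $\mu*\phi_n\in L_{p'}$.
The convolutions with $\mu-\mu*\phi_n$ are uniformly bounded in $L_1$ and
$L_\infty$, and their norms in $L_2$ tend to $0$. By the Riesz--Thorin theorem
their norms in $L_p$ tend to $0$.
\end{proof}

\subsection{Weak limits of maximizing sequences}

\begin{lemma}
\label{lem:dichotomy}
Let $K\ne0$ be tame, and let $(f_n)$ be a maximizing sequence with
$f_n\weakto f$. Then a subsequence converges to $f$ a.e. Moreover, either
$f=0$, or $f_n\to f$ in $L_p$.\eref{b}
\end{lemma}

\begin{proof}
Normalize $\|K\|=1$ and put
\[
 g_n=\pow{(Kf_n)}{s-1},\qquad v_n=\pow{(K'g_n)}{p'-1}.
\]
The norms $\|g_n\|_{s'}$, $\|K'g_n\|_{p'}$ and $\|v_n\|_p$ do not exceed $1$.
Since $(f_n,K'g_n)=\|Kf_n\|_s^s\to1$, we have $\|K'g_n\|_{p'}\to1$, and so
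$(v_n,K'g_n)=\|K'g_n\|_{p'}^{p'}\to1$. Therefore $\|f_n+v_n\|_p\to2$. By
uniform convexity, $\|f_n-v_n\|_p\to0$.

Pass to a subsequence along which $f_n-v_n\to0$ a.e.\ and, by tameness,
$Kf_n\to Kf$ a.e. Then $g_n\to g:=\pow{(Kf)}{s-1}$ a.e., hence weakly in
$L_{s'}$. By tameness again, $K'g_n\to K'g$ a.e.\ along a further subsequence.
Thus $f_n\to\pow{(K'g)}{p'-1}$ a.e. This limit must equal $f$, which proves
the first claim and gives $K'g=\pow{f}{p-1}$. Consequently
\[
 \|f\|_p^p=(f,K'g)=(Kf,g)=\|Kf\|_s^s\le\|f\|_p^s .
\]
As $\|f\|_p\le1$ and $s>p$, the norm $\|f\|_p$ is $0$ or $1$. In the second
case the whole sequence converges in norm.
\end{proof}

\subsection{Shifts}

\begin{lemma}
\label{lem:nonvanish}
Let $H\in\CK$, $\|f_n\|_p\le1$ and $\limsup\|Hf_n\|_s>0$. Then a subsequence
of $(f_n)$ has, after shifts, a nonzero weak limit.
\end{lemma}

\begin{proof}
By approximation we may take $H=K_h$, $h\in C_c(G)$. Then
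\[
 Hf(x)=\int f(xy)\check h(y)\,dy=(T_{x^{-1}}f,\check h).
\]
Minkowski's inequality gives $\|Hf\|_p\le C\|f\|_p$ with
$C=\int|\check h|\Delta^{-1/p}$. So
$\|Hf_n\|_s^s\le C^p\|Hf_n\|_\infty^{s-p}$. Along a subsequence there are
therefore points $x_n$ with $|(T_{x_n^{-1}}f_n,\check h)|\ge c>0$. Any weak
limit point of $(T_{x_n^{-1}}f_n)$ is nonzero.
\end{proof}

From now on $G=\RR^d$. We need a quantitative form of the last lemma in which
the bound does not depend on $H$.

\begin{lemma}
\label{lem:quant}
Let $H\in\CK$, $\|H\|\le1$, $\|f_n\|_p=1$ and $\liminf\|Hf_n\|_s>\theta>0$.
Then a subsequence of $(f_n)$ has, after shifts, a weak limit $f$ with
$\|f\|_p\ge\theta^{s/(s-p)}$.
\end{lemma}

\begin{proof}
Approximating $H$ and normalizing, we may assume that $H=K_h$, where $h$ is
continuous and supported in $[-R,R]^d$. Put $Q=[-L,L]^d$,
$Q^+=[-L-R,L+R]^d$ and $M_n=\sup_x\|Hf_n\|_{L_s(x+Q)}$. On $x+Q$ the function
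$Hf_n$ depends only on the restriction of $f_n$ to $x+Q^+$. Hence
$\|Hf_n\|_{L_s(x+Q)}\le\|f_n\|_{L_p(x+Q^+)}$, and
\[
 |Q|\,\|Hf_n\|_s^s=\int\|Hf_n\|^s_{L_s(x+Q)}\,dx
 \le M_n^{s-p}\int\|f_n\|^p_{L_p(x+Q^+)}\,dx=M_n^{s-p}|Q^+| .
\]
Fix $L$ so large that $\liminf M_n^{s-p}>\theta^s$. After shifts and passage
to a subsequence, $\|Hf_n\|_{L_s(Q)}\ge\theta^{s/(s-p)}$ and $f_n\weakto f$.
The functions $Hf_n$ are uniformly bounded and converge to $Hf$ pointwise.
So $\|f\|_p\ge\|Hf\|_{L_s(Q)}\ge\theta^{s/(s-p)}$.
\end{proof}

\begin{lemma}
\label{lem:test}
Let $\|f_n\|_p=1$. Suppose that for every $\theta<1$ there is $H\in\CK$ with
$\|H\|\le1$ and $\liminf\|Hf_n\|_s>\theta$. Then a subsequence of $(f_n)$
converges in $L_p$ after shifts.
\end{lemma}

\begin{proof}
Put $D(f,g)=\inf_a\|f-T_ag\|_p$. Given $\eps>0$, choose $\delta>0$ such that
unit vectors with $\|f+g\|_p>2-2\delta$ satisfy $\|f-g\|_p<\eps$. By
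Lemma~\ref{lem:quant}, any subsequence has a further subsequence whose shifts
$\tilde f_n$ converge weakly to some $f$ with $\|f\|_p>1-\delta$. Pairing with
the norming functional of $f$, we get $\|\tilde f_n+\tilde f_m\|_p>2-2\delta$
for large $n,m$. Hence $D(f_n,f_m)<\eps$ for these $n,m$.

Taking $\eps=2^{-j}$ and using the diagonal process, we find a subsequence
with $D(f_{n_j},f_{n_{j+1}})<2^{-j}$. Choosing the shifts one after another
turns it into a Cauchy sequence.
\end{proof}

\subsection{Approximation and perturbation}

\begin{lemma}
\label{lem:approx}
For every $K\in\MM$ there are $K_n\in\CK$ such that $\|K_n\|\le\|K\|$ and
$K_nf\to Kf$ in $L_s$ for all $f\in L_p$.
\end{lemma}

\begin{proof}
Let $\phi_n\in C_c$ be a nonnegative approximate identity, and put
$W_nf=K(\phi_n*\phi_n*f)$. Then $\|W_n\|\le\|K\|$ and $W_nf\to Kf$. Since $K$
commutes with shifts, $W_nf=w_n*f$ for $f\in C_c$, where $w_n=\phi_n*K\phi_n$
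is bounded and continuous.

Let $\mu_n$ be the Fej\'er probability measure, for which
\[
 \int e^{i\xi\cdot x}\,d\mu_n(\xi)=\psi_n(x):=\prod_{j=1}^d(1-|x_j|/n)_+ .
\]
With $M_\xi f(x)=e^{i\xi\cdot x}f(x)$, define
$K_nf=\int M_\xi W_nM_{-\xi}f\,d\mu_n(\xi)$. This operator has the kernel
$\psi_nw_n\in C_c$, and its norm is at most $\|K\|$. Moreover,
\[
 \|M_\xi W_nM_{-\xi}f-Kf\|_s\le\|K\|\,\|M_{-\xi}f-f\|_p
 +\|W_nf-Kf\|_s+\|M_\xi Kf-Kf\|_s .
\]
Since $\mu_n$ converges weakly to the unit mass at $0$, we get $K_nf\to Kf$.
\end{proof}

\begin{lemma}
\label{lem:slope}
Let $c>0$ and $\|K+tH\|\ge\|K\|+ct$ for all $t>0$. Then for every $\eta>0$
there is $f$ with $\|f\|_p=1$, $\|Kf\|_s>\|K\|-\eta$ and $\|Hf\|_s>c-\eta$.
\end{lemma}

\begin{proof}
Choose a unit vector $f$ with $\|Kf\|_s+t\|Hf\|_s>\|K\|+ct-t^2$. Then
$\|Hf\|_s>c-t$ and $\|Kf\|_s>\|K\|-t(\|H\|+t)$. Take $t$ small.
\end{proof}

\section{Exactness of the threshold and the general criteria}
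\label{sec:converse}

Throughout this section, $K_n$ are the approximations of $K$ from
Lemma~\ref{lem:approx}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) Let $f$ be a maximizer, and let $\|g\|_{s'}=1$, $(Kf,g)=\|K\|$. The
functional $u(H)=(Hf,g)$ satisfies the stated inequality and $\|u\|\le1$.
Since $u(K_n)\to\|K\|$ and $\|K_n\|\le\|K\|$, its norm is $1$.

Conversely, given $u$, choose $H_j\in\CK$ with $\|H_j\|\le1$ and
$\Re u(H_j)\ge1-4^{-j}$, $j\ge1$. Apply Lemma~\ref{lem:slope} with
\[
 H=\sum_{j=1}^m2^jH_j,\qquad c=\sum_{j=1}^m2^j-1\le\Re u(H),\qquad\eta=1/m .
\]
We obtain a maximizing sequence $(f_m)$ for $K$ such that
\[
 \sum_{j=1}^m2^j\bigl(1-\|H_jf_m\|_s\bigr)\le2 .
\]
All the summands are nonnegative, so $\|H_jf_m\|_s\ge1-2^{1-j}$ for $m\ge j$.
By Lemma~\ref{lem:test} a shifted subsequence converges. Its limit is a
maximizer.

(b) Clearly $\sigma(K)\le1$. Suppose that $\sigma(K)=1$, and let $(f_n)$ be
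maximizing. For each $\theta<1$ there is $0\neq H\in\CK$ with
\[
 \liminf\|Hf_n\|_s\ge\|K\|-\|K-H\|>\theta\|H\| .
\]
Lemma~\ref{lem:test} shows that $K$ is shift-compact.

Now suppose that $\sigma(K)<1$, and normalize $\|K\|=1$. For some
$\theta\in(0,1)$ we have $\|K-H\|\ge1-\theta\|H\|$ for all $H\in\CK$. Choose
unit vectors $f_n\in L_p$, $g_n\in L_{s'}$ such that
\[
 \Re(Kf_n,g_n)-\frac1n\Re(K_nf_n,g_n)\ge1-\frac\theta n-\frac1{n^2}.
\]
Then $\Re(Kf_n,g_n)\to1$ and $\Re(K_nf_n,g_n)\le\theta+1/n$. So $(f_n)$ is
maximizing and
\[
 \liminf\|(K-K_n)f_n\|_s\ge1-\theta>0 .
\]
These norms are unchanged by shifts of $f_n$. The operators $K-K_n$ are
uniformly bounded and tend to $0$ strongly. Hence no shifted subsequence of
$(f_n)$ can converge.

(c) For $0<\theta<1$ let $U_\theta=\{K\in\MM:\sigma(K)>\theta\}$. This set is
open, because $\sigma$ is a supremum of continuous functions. By (b), the
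shift-compact operators form the set $\bigcap_{j\geq2}U_{1-1/j}$. (The zero
operator is not shift-compact, and $\sigma(0)=-1$.)

Let $K\ne0$ and $t>0$. Strong convergence gives
$\liminf_n\|K+tK_n\|\ge(1+t)\|K\|$. So for large $n$
\[
 \|K+tK_n\|-\|K\|>\theta t\|K\|\ge\theta\|tK_n\| ,
\]
which shows that $K+tK_n\in U_\theta$. As $t$ is arbitrary, $U_\theta$ is dense
in every coset of $\CK$, and hence in $\MM$. Baire's theorem completes the
proof.
\end{proof}

We shall use the following inequality of Simons \cite{Simons}.\eref{c}

\smallskip
{\it Let $(x_n)$ be a uniformly bounded sequence of real functions on a set
$B$. Suppose that $\sum\lambda_nx_n$ attains its supremum on $B$ whenever
$\lambda_n\ge0$ and $\sum_{n=1}^\infty\lambda_n=1$. Then}
\[
 \sup_{b\in B}\,\limsup_{n\to\infty}x_n(b)\ \ge\
 \inf\Bigl\{\sup_Bx:\ x\in\operatorname{conv}\{x_n:n\ge1\}\Bigr\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
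(a) Since $\ess{K}>0$, we can choose $t\in(0,1]$ with
$\|K\|-\ess{K}<t\|K\|<\rho$. Let $B$ be the product of the unit spheres of
$L_p$ and $L_{s'}$, and put
\[
 x_n(f,g)=\Re\bigl((K-tK_n)f,g\bigr).
\]
Then $x_n(f,g)\to(1-t)\Re(Kf,g)$. The left-hand side of Simons' inequality
equals $(1-t)\|K\|<\ess{K}$, whereas the right-hand side is at least
$\ess{K}$. Therefore some function $\sum\lambda_nx_n$ does not attain its
supremum. This means that $K-H$ has no maximizer for $H=t\sum\lambda_nK_n$.
Here $H\in\CK$ and $\|H\|\le t\|K\|<\rho$.

(b) Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and
Theorem~\ref{thm:general}(b) gives (ii)$\Rightarrow$(i). Assume (i), and let
$H\in\CK$, $\|H\|<\|K\|-\ess{K}$. Then $K+H$ is tame and
$\|K+H\|>\ess{K}=\ess{K+H}$. So (iii) follows from Theorem~\ref{thm:main}. If
(i) fails, then $\ess{K}=\|K\|>0$, and (iii) fails by part (a).

(c) Let $f$ be a maximizer. Fix $n$ with $\|K_nf-Kf\|_s\le\|K\|/2$. Then for
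all $t>0$
\[
 \|K+tK_n\|\ge\|Kf+tK_nf\|_s\ge(1+t/2)\|K\| ,
\]
so the stated relation fails for $H=K_n$.

Conversely, suppose that it fails for some $H\in\CK$. The function
$t\mapsto\|K+tH\|$ is convex. So its right derivative at $0$ is positive, or
its left derivative at $0$ is negative. Replacing $H$ by $-H$ if necessary, we
get $\|K+tH\|\ge\|K\|+ct$ for all $t>0$, with $c>0$. Lemma~\ref{lem:slope}
provides a maximizing sequence with $\liminf\|Hf_n\|_s\ge c$. Steps 2 and 3 of
the proof of Theorem~\ref{thm:main} now yield a maximizer.
\end{proof}

\section{Supplementary results}
\label{sec:suppl}

\setcounter{subsection}{-1}
\subsection{A survey}

Here $G=\RR^d$. Subsection~\ref{ssec:infinity} identifies $\ess{K}$ with the
value of a ``problem at infinity''. Subsection~\ref{ssec:weak} gives an
explicit existence test for weak $L_q$ kernels.
Subsection~\ref{ssec:selfsim} extends Lieb's theorem on the kernel
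$|x|^{-d/q}$ \cite{Lieb83} to all self-similar kernels; as noted in
\cite{Sadov}, Lieb's theorem does not follow from the results of that paper.
Subsection~\ref{ssec:counter} contains the counterexample.
Subsection~\ref{ssec:limit} deals with $p=s$ and answers Question~2 of
\cite{KS}.

\subsection{The threshold and vanishing sequences}
\label{ssec:infinity}

Call a sequence $(f_n)$ in the unit ball of $L_p$ \emph{vanishing} if
$T_{a_n}f_n\weakto0$ for every choice of the vectors $a_n$.

\begin{propos}
If $K$ is tame, then $\ess{K}$ is the supremum of $\limsup\|Kf_n\|_s$ over all
vanishing sequences.
\end{propos}

\begin{proof}
Denote this supremum by $\nu(K)$. By Lemma~\ref{lem:nonvanish},
$\nu(K)=\nu(K-H)$ for all $H\in\CK$. Hence $\nu(K)\le\ess{K}$. If $\ess{K}>0$,
Theorem~\ref{thm:sharp}(a) gives $H\in\CK$ such that $K-H$ has no maximizer.
By Lemma~\ref{lem:dichotomy}, every maximizing sequence of $K-H$ is vanishing.
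Thus $\nu(K)=\nu(K-H)\ge\|K-H\|\ge\ess{K}$.
\end{proof}

\subsection{Kernels from weak \texorpdfstring{$L_q$}{Lq}}
\label{ssec:weak}

Let $N$ be the norm of the convolution with $|x|^{-d/q}$, and let $\omega_d$ be
the volume of the unit ball. For $k\in L_{q,\infty}$ put
\[
 m_k(\lambda)=\lambda\Bigl(\frac{|\{|k|>\lambda\}|}{\omega_d}\Bigr)^{1/q},
 \qquad
 \ell(k)=\max\Bigl(\limsup_{\lambda\to0}m_k(\lambda),\
 \limsup_{\lambda\to\infty}m_k(\lambda)\Bigr).
\]
The Hardy--Littlewood--Sobolev and Riesz rearrangement inequalities
\cite[Theorems 4.3 and 3.7]{LL} give
\begin{equation}
\label{eq:weakYoung}
 \|K_k\|\le\|K_{|k|}\|\le N\sup_{\lambda>0} m_k(\lambda).
\end{equation}
In particular, $K_k$ is tame.

\begin{propos}
\label{prop:weak}
{\rm(a)} We have $\ess{K_k}\le N\ell(k)$. So $K_k$ has a maximizer if
$\|K_k\|>N\ell(k)$. This condition cannot be relaxed to
$\|K_k\|\ge N\ell(k)$.

{\rm(b)} The kernels $k$ for which $K_k$ is shift-compact form an open dense
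subset of $L_{q,\infty}$.
\end{propos}

Sadov's theorem on weak $L_q$ \cite[Theorem~2]{Sadov} is the case $\ell(k)=0$.

\begin{proof}
(a) Let $v=kI_{\{|k|\le1/M\}\cup\{|k|>M\}}$, where $M>1$. Then $k-v\in L_q$.
We have $m_v(\lambda)\le m_k(\lambda)$ for all $\lambda$, and
$m_v(\lambda)\le m_k(M)$ for $1/M\le\lambda\le M$. Apply \eqref{eq:weakYoung}
to $v$ and let $M\to\infty$. This proves the bound.

For $k=|x|^{-d/q}I_{\{|x|<1\}}$ we have $\ell(k)=1$, and $\|K_k\|=N$ by
scaling. A maximizer $f$ would satisfy
$\||x|^{-d/q}*|f|\|_s>\|k*|f|\|_s\geq N$, which is impossible
(cf.\ \cite[p.~352]{Lieb83}).

(b) By Theorem~\ref{thm:sharp}(b), the set is described by the inequality
$\|K_k\|>\ess{K_k}$. It is open by \eqref{eq:weakYoung}. Let $k\ne0$ and $t>0$,
and let $k^{[m]}$ be the truncations from Lemma~\ref{lem:tame}. By dominated
convergence, $k^{[m]}*f\to k*f$ in $L_s$ for every $f\in L_p$. So for large $m$
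\[
 \|K_{k+tk^{[m]}}\|>\|K_k\|\ge\ess{K_{k+tk^{[m]}}} .
\]
Since $|tk^{[m]}|\le t|k|$ and $t$ is arbitrary, the set is dense.
\end{proof}

\subsection{Self-similar kernels}
\label{ssec:selfsim}

Fix a real $d\times d$ matrix $A$ with $\lambda:=|\det A|>1$. The dilation
$D_tv(x)=\lambda^{1/t}v(Ax)$ is an isometry of $L_t$.

\begin{propos}
\label{prop:selfsim}
Let $0\ne k\in L_{q,\infty}$ and $D_qk=\omega k$, where $\omega$ is a constant,
$|\omega|=1$. Then every maximizing sequence of $K_k$ has a subsequence that
converges after applying integer powers of $D_p$ and shifts. In particular,
$K_k$ has a maximizer.
\end{propos}

This covers $k(x)=\Omega(x/|x|)\,|x|^{-d/q}$ for every nonzero complex-valued
$\Omega\in L_q(S^{d-1})$.

\begin{proof}
1. \emph{A refined inequality.}\eref{d}
Put $r=s'$, so that $1/p+1/q+1/r=2$. For a function $v$ and an exponent $t$
define
\[
 v_j=|v|\,I_{\{\lambda^{-j-1}<|v|^t\le\lambda^{-j}\}},\qquad j\in\ZZ .
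\]
The set where $v_j\ne0$ has measure at most $\lambda^{j+1}\|v_j\|_t^t$. Hence
\begin{equation}
\label{eq:piece}
 \|v_j\|_{t_1}\le\lambda\cdot\lambda^{j(1/t_1-1/t)}\,\|v_j\|_t^{t/t_1},
 \qquad t_1\ge1 .
\end{equation}
Decompose in this way the kernel $k$ and unit vectors $f\in L_p$, $g\in L_r$,
with $t=q,p,r$ respectively. The norms $\|k_j\|_q$ are bounded, since
$k\in L_{q,\infty}$. The numbers $a_l=\|f_l\|_p^p$ and $b_m=\|g_m\|_r^r$
satisfy $\sum a_l=\sum b_m=1$.

Choose $\eps>0$ so small that $1/p\pm\eps$, $1/q\pm\eps$ and $1/r\pm\eps$ lie
in $(0,1)$, and $\gamma:=1/p+1/r-2\eps>1$. Put $S_{jlm}=(k_j*f_l,g_m)$ and
$w=\max(j,l,m)-\min(j,l,m)$. Apply Young's inequality to $S_{jlm}$ with
modified exponents: lower the reciprocal exponent by $\eps$ for a factor with
the largest index, and raise it by $\eps$ for another factor with the smallest
index. By \eqref{eq:piece},
\[
 S_{jlm}\le C\lambda^{-\eps w}a_l^{1/p-\eps}b_m^{1/r-\eps}
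 \le C\lambda^{-\eps w}(a_l+b_m)^\gamma .
\]
It follows that $\sum_{j,l,m}S_{jlm}^{1/\gamma}\le C'$, with $C'$ independent
of $f$ and $g$. We also have $|(k*f,g)|\le\sum S_{jlm}$ and
$S_{jlm}\le\|k_j*|f|\|_s$. Therefore
\begin{equation}
\label{eq:refined}
 \|k*f\|_s\le C'\sup_j\|k_j*|f|\|_s^{1-1/\gamma}
 \qquad\text{for }\|f\|_p=1 .
\end{equation}

2. \emph{Choice of the scale.}
We have $D_qk*D_pf=D_s(k*f)$ and $D_qk_{j+1}=k_j$. Consequently
\[
 \|k*D_p^jf\|_s=\|k*f\|_s,\qquad \|k_0*|D_p^jf|\|_s=\|k_j*|f|\|_s .
\]
Now let $(f_n)$ be a maximizing sequence. By \eqref{eq:refined}, after
dilations we may assume that $\|k_0*|f_n|\|_s\ge c>0$.

3. \emph{Convergence.}
Since $k_0\in L_q$, Lemma~\ref{lem:nonvanish} applies to the sequence
$(|f_n|)$. After shifts and passage to a subsequence, $|f_n|\weakto v\ne0$ and
$f_n\weakto f$. By Lemma~\ref{lem:dichotomy} a further subsequence converges to
$f$ a.e., so $|f|=v\ne0$. By the same lemma, $f_n\to f$ in norm.
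\end{proof}

As an example, let $k\ge0$ be as in Proposition~\ref{prop:selfsim}, and let
$0\le h\in L_q$, $h\ne0$. Testing on a nonnegative maximizer of $K_k$ gives
$\|K_{k+h}\|>\|K_k\|\ge\ess{K_{k+h}}$. So $K_{k+h}$ is shift-compact.

\subsection{Counterexample: tameness cannot be omitted}
\label{ssec:counter}

\begin{propos}
\label{prop:counter}
Let $d=1$, $p=2$, $s=4$. There is an operator $K\in\MM$ with a bounded
continuous kernel such that $\|K\|>\ess{K}$ and $K$ has no maximizer.\eref{e}
\end{propos}

\begin{proof}
Take a Schwartz function $\phi$ with spectrum in $[-1,1]$ and $\|K_\phi\|=1$.
Let $N_0=0$, $c_0=\sqrt{3/2}$, and let $N_j=10^j$, $c_j=1$ for $j\ge1$. Put
\[
 e_j(x)=e^{iN_jx},\qquad k=\sum_{j\ge0}c_je_j\,T_j\phi .
\]
The function $k$ is bounded and continuous.

For $f\in L_2$, write its spectral projection onto $[N_j-1,N_j+1]$ as $e_jf_j$,
and put $t_j=\|f_j\|_2^2$. If $f$ is a Schwartz function with compact spectrum,
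then
\[
 k*f=\sum e_ju_j,\qquad u_j=c_jT_j(\phi*f_j),\qquad
 \|u_j\|_4^2\le b_j:=c_j^2t_j .
\]
The sums $N_i+N_j$, $i\le j$, are distinct multiples of $10$. So the functions
$e_ie_ju_iu_j$, $i\le j$, are pairwise orthogonal, and
\begin{equation}
\label{eq:L4}
 \|k*f\|_4^4=\sum_j\int|u_j|^4+4\sum_{i<j}\int|u_i|^2|u_j|^2
 \le2\Bigl(\sum b_j\Bigr)^2-\sum b_j^2 .
\end{equation}
Thus the convolution with $k$ extends to an operator $K\in\MM$, and
\eqref{eq:L4} holds by continuity for all $f\in L_2$. If $\|f\|_2=1$, then
$\sum b_j\le1+t_0/2$, whence
\[
 \|Kf\|_4^4\le\frac{18}7-\frac74\Bigl(t_0-\frac47\Bigr)^2-\sum_{j\ge1}t_j^2 .
\]

Take a unit vector $\psi\in L_2$ with spectrum in $[-1,1]$ and with
$\|\phi*\psi\|_4$ close to $1$. Let $f=\sum_{j=0}^n\sqrt{t_j}\,e_jT_{-j}\psi$,
where $t_0=4/7$ and $t_1=\dots=t_n=3/(7n)$. Then $\|f\|_2=1$, and the identity
in \eqref{eq:L4} gives
\[
 \|Kf\|_4^4=\Bigl(\frac{18}7-\frac9{49n}\Bigr)\|\phi*\psi\|_4^4 .
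\]
Hence $\|K\|^4=18/7$. A maximizer would have $t_0=4/7$ and $t_j=0$ for $j\ge1$.
But then \eqref{eq:L4} gives $\|Kf\|_4^4\le(6/7)^2$. So there is no maximizer.

Finally, \eqref{eq:L4} with $c_0$ replaced by $0$ shows that
$\ess{K}^4\le\|K-c_0K_\phi\|^4\le2<18/7$.
\end{proof}

\subsection{The limit case \texorpdfstring{$p=s$}{p=s}}
\label{ssec:limit}

\begin{propos}
\label{prop:limit}
Let $1<p=s<\infty$.

{\rm(a)} The kernels $k\in L_1(\RR^d)$ for which $K_k$ has a maximizer form a
set of the first category in $L_1$.

{\rm(b)} If $p\ne2$ and $\tau\ge2^{1+1/|p-2|}$, then $K_k$ has a maximizer for
$k(x)=\exp\bigl(-|x|^2/(1+i\tau)\bigr)$.\eref{f}
\end{propos}

\begin{proof}
(a) Let $B_m$ be the set of unit vectors $f\in L_p$ with
$\|fI_{\{|x|>m\}}\|_p\le1/3$. Put
\[
 F_m=\Bigl\{k\in L_1:\ \sup_{f\in B_m}\|k*f\|_p=\|K_k\|\Bigr\}.
\]
These sets are closed, and every kernel with a maximizer lies in one of them.
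We show that $F_m$ has no interior points.

Fix $k\ne0$ and $0<\eps<1$, and put $k_a=k+\eps T_ak$. If $f\in B_m$ and
$|a|>2m$, then restriction to the ball $|x|\le m$ shows that
$\|f-T_af\|_p\ge1/3$. By uniform convexity, $\|f+T_af\|_p\le2-\eta$ with
$\eta=\eta(p)>0$. Writing $f+\eps T_af=(1-\eps)f+\eps(f+T_af)$, we get
\[
 \|k_a*f\|_p\le\|K_k\|\,\|f+\eps T_af\|_p\le(1+\eps-\eps\eta)\|K_k\| .
\]
On the other hand, take any unit vector $f$ and put $F=\sum_{j=1}^nT_{ja}f$.
As $|a|\to\infty$,
\[
 \|F\|_p^p\to n,\qquad
 \|k_a*F\|_p^p\to\bigl(1+(n-1)(1+\eps)^p+\eps^p\bigr)\|k*f\|_p^p .
\]
Since $n$ and $f$ are arbitrary,
$\liminf_{|a|\to\infty}\|K_{k_a}\|\ge(1+\eps)\|K_k\|$. Thus $k_a\notin F_m$
for large $|a|$, while $\|k_a-k\|_1=\eps\|k\|_1$.

(b) By Fubini's theorem, a tensor product of one-dimensional maximizers is a
maximizer. So let $d=1$. For $\Re w>0$ put
$\gamma_w(x)=(\pi w)^{-1/2}e^{-x^2/w}$, and let $z=1+i\tau$. We use the
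following case of Lieb's theorem on complex, possibly degenerate, Gaussian
kernels \cite[Theorem~4.1]{Lieb90}:

\smallskip
{\it For $1<p<\infty$, the norm of the convolution with $\gamma_z$ in
$L_p(\RR)$ is the supremum of $\|\gamma_z*\gamma_w\|_p/\|\gamma_w\|_p$ over
all $w$ with $\Re w>0$.}

\smallskip
We have $\gamma_z*\gamma_w=\gamma_{z+w}$ and
$\|\gamma_w\|_p^{2p}=c_p|w|^{2-p}/\Re w$. So the $2p$-th power of this ratio
is
\[
 R(w)=\Bigl|\frac{z+w}{w}\Bigr|^{2-p}\frac{\Re w}{1+\Re w}.
\]
The function $R$ extends continuously by zero to the imaginary axis; near the
origin, $R(w)=O(|w|^{p-1})$. Also $\limsup_{|w|\to\infty}R(w)\le1$. Therefore
the supremum is attained provided that $R>1$ somewhere. If $p<2$, then
$R(1)=|2+i\tau|^{2-p}/2>1$. If $p>2$, then
$R(1-i\tau)=(|1-i\tau|/2)^{p-2}/2>1$.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{opquest}
Do Theorems~\ref{thm:sharp} and~\ref{thm:general} hold on every locally
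compact group?
\end{opquest}

We have proved them only in $\RR^d$. The structure of $\RR^d$ enters through
Lemmas~\ref{lem:quant} and~\ref{lem:approx}.

\begin{opquest}
Does a counterexample as in Proposition~\ref{prop:counter} exist for every
pair $p<s$?
\end{opquest}

\begin{opquest}
Let $p=s\ne2$. Are the kernels that have a maximizer dense in $L_1(\RR^d)$?
\end{opquest}

\section{Comments}
\label{sec:comments}

{\bf Section~\ref{sec:intro}}

\enote{a} The principle that compactness up to shifts is equivalent to a
strict inequality is due to Lions \cite{Lions84}. In \cite{Lions85} he applied
it to the Hardy--Littlewood--Sobolev inequality and to related convolution
problems. For kernels with regular homogeneous asymptotics,
Theorem~\ref{thm:main} and Proposition~\ref{prop:selfsim} should be regarded as
variants of his results. Here no asymptotic structure is assumed, and the
threshold is identified as a distance. The idea of approximating $K$ in the
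operator norm comes from \cite{Sadov}. Theorem~\ref{thm:general}(c) is a
translation-invariant counterpart of Lindenstrauss' theorem \cite{Lind} on the
density of norm-attaining operators.

\medskip\noindent{\bf Section~\ref{sec:lemmas}}

\enote{b} Up to normalization, $f_n\mapsto v_n$ is the improving operator of
\cite{KS}. The relation $\|f_n-v_n\|_p\to0$ is their approximate necessary
condition of extremum. Conclusions of the form ``a nonzero weak limit is a
strong limit'' go back to \cite[Lemma~2.7]{Lieb83}, where a.e.\ convergence is
assumed; see also \cite{FVV}. In Banach space theory the analogous statement is
called the weak maximizing property, and its use for compact perturbations is
found in \cite{AGPT}. Lemma~\ref{lem:nonvanish} is a form of the usual
non-vanishing argument of concentration compactness.

\medskip\noindent{\bf Section~\ref{sec:converse}}

\enote{c} Results on James boundaries, of which Simons' inequality is one, were
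used in \cite{DJM} to produce operators that do not attain their norms. That
work does not concern translation-invariant operators.

\medskip\noindent{\bf Section~\ref{sec:suppl}}

\enote{d} Splitting into level sets and gaining decay by varying the exponents
is a standard device; compare \cite{KT}.

\enote{e} The example is a convolution analogue of Miranda's construction
\cite{Miranda}, which combines a constant with independent Gaussian variables.
Lacunary exponentials play the role of those variables here.

\enote{f} All the difficulty of part (b) lies in Lieb's theorem. Norms of the
heat semigroup at complex times were studied earlier by Weissler
\cite{Weissler}. We add only the observation that the supremum is attained. For
$p=2$, kernels with a maximizer are exhibited in \cite{KS}.

\end{document}
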